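# Multichannel generation with uniformly bounded weights for all four fermion processes, at tree level and beyond

Claude

*Autonomous unpublished manuscript*

**Abstract**

A multichannel phase space generator is constructed whose event weights never exceed a constant times the cross section. The constant, the number of channels and the cost of building them are independent of the energy, masses, widths, couplings and values of the cuts. The channels are computed from a single polynomial, which records where the integrand may be singular, and the matrix element is used only as a black box. The result covers every tree-level process of fixed multiplicity with all interferences. It also covers one-loop integrands and, more generally, integrands built from solutions of a regular system of differential equations. Exactly distributed unweighted events are obtained at bounded expected cost, and subdividing the channels brings the optimal efficiency uniformly close to one. The constants are not estimated and no implementation is reported.

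## Algorithm Summary

*Keywords:* four fermion processes, multichannel Monte Carlo, unweighting efficiency, gauge cancellations, Landau singularities.

*Nature of physical problem:* The integrand for $e^+e^-\to4$ fermions involves widely separated scales and large cancellations between diagrams. A generator tuned at one parameter point can be arbitrarily inefficient at another.

*Method of solution:* Each integration variable is generated as a distance from an algebraic centre. The logarithms of these distances fill a polyhedron, on which they are drawn from exponential distributions.

*Running time:* A bounded number of operations for the initialization, and a bounded expected number per unweighted event.

*Restrictions:* Fixed multiplicity and perturbative order, cuts given by polynomial inequalities, exact real arithmetic.

# Long Write-Up

## 1 Introduction

The program EXCALIBUR of Berends, Pittau and Kleiss [1] evaluates all processes

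$$e^+e^-\to 4\text{ fermions}\tag{1}$$

for massless fermions. It uses 26 types of channel modelled on Feynman diagrams, mixed with self-optimizing a-priori weights [2]. Its efficiency is known from experience. The published test run reaches about 2.5%, and the authors report difficulties near 2 TeV and under stringent cuts.

Later work added fermion masses [3] and the complete $O(\alpha)$ corrections to charged-current processes [4]. The integration has been improved by adaptive grids in each channel [5], by single-diagram enhancement [6] and by neural importance sampling [7,8]. Hagiwara et al. [9] treat multi-TeV lepton collisions with special forward mappings, in a gauge where large cancellations are observed to be absent. The performance of all these methods is established numerically.

Bounded weights are proved for tropical sampling [10], which is the closest algorithm to ours. There the integrand is a quotient of polynomials subject to a non-vanishing condition, and the bound depends on their coefficients. As far as we know, no generator for (1) has a weight bound that is uniform in the physical parameters, even at tree level.

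We prove that a bounded number of elementary channels always gives such a bound. Every interference is included, and the choice of gauge plays no role.

Several ideas are borrowed. Our charts are a version of the preparation theorem of Parusiński and Lion–Rolin [11], with complex neighbourhoods as in Binyamini and Novikov [12]. Uniform estimates for parametric integrals were developed in [13,14]. The passage from bounded valency to local inequalities and to domination by finitely many coefficients follows [15]. The tameness of periods and amplitudes comes from [16,17]. What is new is an explicit sampling density, computed from the singular locus alone, that dominates all integrands with that locus uniformly.

## 2 Theory and general features

Phase space is parametrized by $x\in(0,1)^d$. For (1) one has $d=8$, or $d=10$ with initial state radiation. The vector $\theta\in\mathbb R^p$ collects the energy, masses and widths.

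All square roots and loop functions are placed in a vector $Y(\theta,x)$ with $r$ components, which solves an integrable system

$$dY=\Omega Y\quad\text{on}\quad X=\{(\theta,x)\in\mathbb C^{p+d}:L(\theta,x)\ne0\}.\tag{2}$$

Here $L$ is a real polynomial, and $\Omega$ is a matrix of rational one-forms without poles on $X$. We call the system *regular* if it has regular singularities and its local monodromies, at the boundary of a normal-crossing compactification of $X$, have eigenvalues of modulus one.

Fix a regular system and an integer $H$. The *kinematical data* are:

- a real value of $\theta$;
- a real polynomial $Q(x)\not\equiv0$ of degree at most $H$, divisible by $L(\theta,x)\prod_kx_k(1-x_k)$;
- a factor $E(x)=\prod_kx_k^{\mu_k}(1-x_k)^{\mu'_k}$ with real exponents in $[-H,H]$.

A real integrand $f$ is *admissible* if it is analytic on $\{x\in(0,1)^d:Q(x)\neq0\}$ and locally has the form

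$$f(x)=\frac{E(x)}{Q(x)}\sum_{j=1}^rV_j(x)\,Y_j(\theta,x).\tag{3}$$

The $V_j$ are arbitrary complex polynomials of degree at most $H$, and $Y$ is any solution of (2). Both may change from one connected component to another. In particular, $f$ may vanish on some components, which is how cuts enter. Section 4 explains why physical integrands have this form.

Put $\sigma=\int|f|\,dx$, which is the cross section when $f\ge0$. We assume $0<\sigma<\infty$.

A *channel* maps $d$ uniform random numbers either to a point $x$, with density $g_i(x)$, or to an event of weight zero. With a-priori weights $\alpha_i$,

$$g=\sum_{i=1}^N\alpha_ig_i,\qquad w=\frac fg,\qquad \text{efficiency}=\frac{\langle|w|\rangle}{\sup|w|}.$$

Zero-weight events are counted in the average. An *operation* is an arithmetic step or comparison on real numbers, an exponential, a logarithm, a uniform random number, or the extraction of the real roots of a polynomial of bounded degree.

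**Theorem 1.** *For every regular system and every $H$ there are a constant $C_0$ and an algorithm with the following properties. From $Q$ and $E$ alone it builds $N\le C_0$ channels in at most $C_0$ operations. Generating a point and evaluating $g$ take at most $C_0$ operations. With $\alpha_i=1/N$, every admissible $f$ satisfies*

$$|f(x)|\le C_0\,\sigma\,g(x)\tag{4}$$

*at every generated point and almost everywhere in the cube.*

Thus the efficiency is at least $1/C_0$, and $n$ points give a standard deviation of at most $\sigma\sqrt{C_0/n}$. No optimization is needed. Since $C_0$ does not depend on the kinematical data, the bound persists as the energy grows, as widths or fermion masses tend to zero, and as the accepted region shrinks.

**Theorem 2.** *There is a constant $C_1$, depending only on the system and on $H$, such that:*

1. *After at most $C_1$ evaluations of $f$ at prescribed points, independent events with density exactly $|f|/\sigma$ can be generated at an expected cost of at most $C_1$ operations and evaluations each.*
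2. *If the random number cube of each channel is divided into $n^d$ equal cells, the resulting $Nn^d$ channels admit a-priori weights with efficiency at least $1-C_1/n$.*

From now on, "bounded" means bounded independently of the kinematical data and of $f$, and $C$ denotes such a bound. We use four known results.

**(A) Elimination** [18]. A set is semialgebraic if it is described by polynomial sign conditions, and a function is semialgebraic if its graph is. It has *bounded size* if the number and degrees of the polynomials are bounded, whatever their coefficients. Boolean operations, projections and passage to connected components preserve bounded size and take boundedly many operations.

**(B) Uniform finiteness** [19]. Call a set *definable* if it can be built from polynomials, the real exponential and analytic functions restricted to compact boxes, using inequalities, Boolean operations and projections. The members of a definable family of sets have a bounded number of connected components.

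**(C) Definability of solutions** [16, Theorem 1.2]. The solutions of a regular system are definable on every simply connected open semialgebraic subset of $X$.

**(D) Cartwright's inequality** [20]. If $G=\sum c_j\zeta^j$ is holomorphic in the unit disc and takes no value more than $n$ times, then
$$|G(\zeta)|\le A(n)\max_{j\le n}|c_j|\,(1-|\zeta|)^{-2n}.$$

## 3 Program Structure

The initialization covers phase space by charts that avoid the complex zeros of $Q$ (section 3.1). On each chart, every admissible integrand is controlled by boundedly many exponential terms (section 3.2). Channels are then assigned to these terms (section 3.3).

### 3.1 Initialization

We first show that an algebraic function is close to a pure power well inside an annulus free of singularities.

**Lemma 1.** *Given $D\geq1$ and $0<\delta<1/D$, there is $\Lambda$ with the following property. Let $R(y,v)=\sum_{j=0}^nR_j(y)v^j$ have degree at most $D$ in each variable, and let $-\infty\le a\le b+1<\infty$. Suppose that $R_0$, $R_n$, the discriminant in $v$ and all other nonzero $R_j$ have no zeros in $a-\Lambda<\log|y|<b+\Lambda$. Let $e^{\psi(z)}$ be a holomorphic root of $R(e^z,\cdot)$ on the corresponding strip. Then there is a fraction $q$, with numerator and denominator at most $D$ in modulus, such that*

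$$|\psi(z)-\psi(z')-q(z-z')|\le\delta\quad\text{for }\operatorname{Re}z,\operatorname{Re}z'\in[a-2,b+2].\tag{5}$$

*Proof.* Let $2\pi i\nu$, with $\nu\le D$, be the least period of the root among multiples of $2\pi i$. Then $\psi(z+2\pi i\nu)=\psi(z)+2\pi im$ for an integer $m$. Set $q=m/\nu$.

Consider a vertical line at distance at least 1 from the edges of the strip. Every zero of a nonzero $R_j$ has modulus at most $|y|/2$ or at least $2|y|$. Hence $|R_j|$ varies along the line by a factor of at most $3^D$.

At each point, the two largest terms of the equation $R=0$ agree in modulus within a factor $D$. So for some $i<j$, the number $(j-i)\operatorname{Re}\psi$ is within $\log D$ of $\log|R_i/R_j|$. The values of $\operatorname{Re}\psi$ on the line therefore lie in at most $D^2$ intervals of length $5D$. By continuity, their oscillation is at most $5D^3$.

The periodic function $\psi-qz$ has the same mean $\psi_0$ on all vertical lines, so $|\operatorname{Re}(\psi-qz-\psi_0)|\le5D^3$. The gradient estimate for harmonic functions gives $|\psi'-q|\le10D^3$ at distance at least 2 from the edges. Expand $\psi'-q$ in the modes $e^{kz/\nu}$, $k\ne0$, apply Cauchy's estimates and integrate term by term. For $\operatorname{Re}z\in[a-2,b+2]$ this gives

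$$|\psi-qz-\psi_0|\le20D^4\sum_{k\ge1}e^{-k(\Lambda-4)/D},$$

which is at most $\delta/2$ for large $\Lambda$.

It remains to bound $m$. If $m\ne0$, the ranges of $|e^\psi|$ on the lines $\operatorname{Re}z=b-1$ and $\operatorname{Re}z=b+2$ are disjoint. By the argument principle, a generic value $v_0$ of intermediate modulus is taken at $|m|$ points per period. These have distinct $y$, since the roots of $R$ are simple. All of them solve $R(y,v_0)=0$, so $|m|\le D$. ∎

A *chart* consists of a polyhedron and a map,

$$P=\{t\in\mathbb R^d:A_k(t_1,\dots,t_{k-1})<t_k<B_k(t_1,\dots,t_{k-1})\text{ for all }k\},$$

$$x_k=\varphi_k(t)=c_k(t_1,\dots,t_{k-1})\pm e^{t_k}.\tag{6}$$

The $A_k,B_k$ are affine, and $A_k=-\infty$ is allowed. We require $B_k-A_k\ge1$ whenever the preceding variables satisfy their inequalities. The map $\varphi$ is injective, with absolute Jacobian $e^{t_1+\dots+t_d}$. The *tube* of the chart is the convex set

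$$T=\{z\in\mathbb C^d:\operatorname{dist}_\infty(\operatorname{Re}z,P)<\eta\},\qquad 0<\eta\le1 .$$

A function on $P$ is *tame* if it extends holomorphically to $T$ as a semialgebraic function, of bounded size, of $(e^{z_1/M},\dots,e^{z_d/M})$. Here $M$ is a positive integer. The function is *$\delta$-monomial* if its extension equals $\pm e^{\ell+\rho}$, where $\ell$ is real affine and $\rho$ is holomorphic with $|\rho|\le\delta$ on $T$.

**Lemma 2.** *Fix $0<\delta\le1$. Given a bounded list of semialgebraic functions $h:\mathbb R^d\to\mathbb R$ of bounded size, one can compute, in boundedly many operations, boundedly many charts whose images cover $(0,1)^d$ up to a null set. On each chart $\varphi$ is tame, and each $h\circ\varphi$ is either identically zero, or tame and $\delta$-monomial with known $\ell$. The numbers $M$ and $1/\eta$ are bounded. All slopes of the $A_k$, $B_k$ and $\ell$ are fractions with bounded numerators and denominators.*

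*Proof.* We use induction on $d$, the case $d=0$ being trivial. Write $x=(x',x_d)$.

*Step 1: equations.* For each $h$, multiply $v$ by the nonzero polynomials that describe the graph $v=h(x)$. Write the squarefree part of this product as $vR(x,v)$, with $R=\sum_{j=0}^nR_j(x)v^j$. Let $\Delta$ be the discriminant of $R$ in $v$, with $\Delta=1$ if $n\le1$. Let $D\geq 1$ bound the degrees of all these $R$.

A graph has no interior, so $h(x)$ is a root of $vR$. Where $R_0R_n\Delta\ne0$ these roots are simple, and each defining polynomial has locally constant sign along each real root. On a connected subset of this region, $h$ is therefore either identically zero or a continuous root of $R$.

Collect all nonzero $R_j$, all $\Delta$, and the polynomials $x_d$ and $1-x_d$. Regard them as polynomials in $x_d$. Where their leading coefficients are nonzero, list their complex roots $\omega(x')$ lexicographically, with multiplicity. Elsewhere set $\omega=0$. By (A), $\operatorname{Re}\omega$ and $\operatorname{Im}\omega$ have bounded size.

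Put $\delta'=\delta/(100D^2)$. Take $\Lambda$ from Lemma 1 for $(D,\delta')$, and set $K=4e^\Lambda$.

*Step 2: intervals.* Call an interval $u<\pm(x_d-c)<U$, with $0\le u<U$, *clean* if every root satisfies

$$|\omega-c|\le u/K\quad\text{or}\quad|\omega-c|\ge KU.\tag{7}$$

Let $x_d\in(0,1)$ differ from all $\operatorname{Re}\omega$. Let $c$ be the nearest of these real parts, and put $y=|x_d-c|$. Every root is at distance at least $y$ from $x_d$. Since 0 and 1 are roots, one of the numbers $s=|\omega-c|$ satisfies $s\ge1/2\ge y$. There are two cases.

- Suppose $y\notin[s/K,Ks]$ for all $s$. Take $u=K\max\{s:s<y\}$, or $u=0$ if there is no such $s$, and take $U=K^{-1}\min\{s:s>y\}$. This gives a clean interval containing $x_d$.
- Suppose $y\in[s/K,Ks]$ for some $s$. Put $\gamma=s/(3K^2)$ and choose the integer $j$ with $0<x_d-c-j\gamma\le\gamma$. Then $|j|\le3K^3+1$. All roots are at distance at least $s/K-\gamma\ge2K\gamma$ from $c+j\gamma$. The interval with this centre, sign $+$, $u=0$ and $U=2\gamma$ is clean and contains $x_d$.

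We thus have a bounded list of candidates $(c,\pm,u,U)$, semialgebraic in $x'$, whose clean members cover $(0,1)$ up to finitely many points.

*Step 3: the base.* Apply the induction hypothesis, with tolerance $\delta'$, to the leading coefficients and to the following functions of $x'$ for every candidate:

$$c,\quad u,\quad U,\quad\operatorname{Re}\omega-c,\quad\operatorname{Im}\omega,\quad s=|\omega-c|,\quad h_*=h(x',c\pm U),$$

together with the indicator that the candidate is clean. Consider a resulting chart $(P',\varphi')$ and a candidate whose indicator is nonzero on it. By connectedness, each root satisfies the same alternative in (7) throughout $P'$.

Decrease $\eta$ so that $\eta\le\delta'$ and each affine function $\ell$ of this list changes by at most $\delta'$ over a distance $\eta$. An inequality between the moduli of two $\delta'$-monomial functions on $P'$ then holds on the tube $T'$ up to a factor $e^{6\delta'}<1.07$.

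The continuations of $\omega-c$ and $\bar\omega-c$ are $(\operatorname{Re}\omega-c)\pm i\operatorname{Im}\omega$, with each real function continued separately. Both have modulus at most $2.14|s|$. Their product is $s^2$, so both also have modulus at least $|s|/2.14$. Therefore, on $T'$,

$$|\omega-c|\le e^{-\Lambda}|u|\quad\text{or}\quad|\omega-c|\ge e^\Lambda|U|.$$

The factorizations of the $R_j$ and $\Delta$ into linear factors persist on $T'$ by the identity theorem. Their leading coefficients do not vanish there, because they are not identically zero on the open set $\varphi'(P')$. So for every $z'\in T'$, Lemma 1 applies to $R(\varphi'(z'),c\pm y,v)$ with $a=\log|u|$ and $b=\log|U|$.

*Step 4: the new chart.* Write $u=e^{\ell_u+\rho_u}$ and $U=e^{\ell_U+\rho_U}$, with $\ell_u=-\infty$ if $u=0$. Define

$$P=\{t'\in P',\ \ell_u-1<t_d<\ell_U+1\},\qquad\varphi=(\varphi',\,c\pm e^{t_d}).$$

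This is a chart, and its image contains the clean interval over each point of $\varphi'(P')$. On its tube, $a-2<\operatorname{Re}z_d<b+2$.

If $h\circ\varphi$ is not identically zero, it continues as a nonvanishing simple root to the contractible domain $\{z'\in T',\ a-\Lambda<\operatorname{Re}z_d<b+\Lambda\}$. At $z_d=\ell_U+\rho_U$ it equals $h_*$, by the identity theorem. Equation (5) gives

$$h\circ\varphi=h_*(z')\exp\{q(z_d-\ell_U-\rho_U)+\rho\},\qquad|\rho|\le\delta'.$$

Distinct possible values of $q$ differ by at least $D^{-2}$. So $q$ is determined by the ratio of the values of $h$ at $y=U$ and $y=U/e$. It is independent of $z'$ by continuity, and can be computed at one real point. The total error in the exponent is at most $(D+2)\delta'\le\delta$, so $h\circ\varphi$ is $\delta$-monomial.

The map $\varphi$ is tame by construction. Shifts of the $z_k$ by $2\pi iM$ permute the at most $D$ roots of $R(\varphi(z),v)$, so each root becomes periodic when $M$ is replaced by $D!M$. In the variables $e^{z_k/M}$, its graph is then a connected component of a semialgebraic set of bounded size. By (A), $h\circ\varphi$ is tame. ∎

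The initialization applies Lemma 2, with $\delta=1$, to $Q$, the functions $x_k$ and $1-x_k$, and the indicator of the cube. It keeps the charts that lie inside the cube. We may take the same $M$ and $\eta$ for all charts and all data. Two properties result:

- $Q\circ\varphi$ has no zero on $T$, so $z\mapsto(\theta,\varphi(z))$ maps $T$ into $X$.
- $E(\varphi(t))\,e^{t_1+\dots+t_d}$ is within a bounded factor of $e^{\ell_E(t)}$, for a known real affine function $\ell_E$ with bounded slopes.

### 3.2 The matrix element on a chart

Since $T$ is simply connected, the function $F=(f/E)\circ\varphi$ extends holomorphically to $T$. Nothing in this section has to be computed by the generator.

Cover $X$ by finitely many simply connected open semialgebraic sets, and fix a fundamental matrix of (2) on each. These matrices are definable by (C). On each of the finitely many components of an overlap, they differ by a constant matrix.

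For any fixed bound on $|\operatorname{Im}z|$, the maps $z\mapsto(\theta,\varphi(z))$ belong to one definable family. Its parameters are $\theta$ and the coefficients in the description of the chart. The images of straight segments therefore form a definable family of paths. By (B), each path splits into boundedly many pieces, each inside one set of the cover. This has two consequences.

**(F1)** The matrices that describe continuation along these paths belong to a fixed finite set.

**(F2)** The functions $F$, restricted to a fixed bound on $|\operatorname{Im}z|$, belong to one definable family. The additional parameters are the coefficients of $Q$ and the $V_j$, a base point, and the value of $Y$ there.

For a fixed $Z>0$ and $t\in P$, put

$$F^*(t)=\max\{|F(t+\zeta)|:\ |\operatorname{Re}\zeta_j|\le\eta/2,\ |\operatorname{Im}\zeta_j|\le Z\},$$

$$P(t)=\{t'\in P:|t'-t|_\infty\le\eta/4\}.$$

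**Lemma 3.** *For each fixed $Z$,*
$$F^*(t)\le C\int_{P(t)}|F(t')|\,dt'.$$

*Proof.* Freeze all but one of the $\zeta_j$. We obtain a function $G$ on the rectangle $|\operatorname{Re}\zeta|<\eta$, $|\operatorname{Im}\zeta|<Z+1$. If $G$ is not constant, its level sets are discrete. By (F2) and (B), it takes each value a bounded number $n$ of times. This also holds with multiplicities, since a multiple point splits under a small change of the value.

Map the rectangle conformally onto the disc, and normalize $G$ by $\max_{j\le n}|c_j|=1$. By (D), the normalized functions form a normal family, and none of their limits vanishes identically. By compactness,

$$\max_{|\operatorname{Re}\zeta|\le\eta/2,\ |\operatorname{Im}\zeta|\le Z}|G|\le C\int_I|G|$$

for all real intervals $I\subset[-\eta/4,\eta/4]$ of a fixed positive length. Applying this to each variable in turn gives $F^*(t)\le C\int_J|F|$ for any real cube $J$ of fixed side within distance $\eta/4$ of $t$.

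It remains to find such a cube in $P$. Let $\Gamma$ bound the Lipschitz constants of the $A_k,B_k$. Put $\epsilon_d=\eta/16$ and $\epsilon_{k-1}=\epsilon_k/(2\Gamma+2)$. Since $B_k-A_k\ge1$, we can successively move each $t_k$ by at most $2\epsilon_k$ to a point at distance at least $\epsilon_k$ from the ends of its interval. The cube of half-side $\epsilon_0$ about the new point lies in $P(t)$. ∎

**Lemma 4.** *There is a finite set $\mathcal K\subset\mathbb R^d$, depending only on the system and on $H$, with the following property. For each $F$ there is a sum $\Theta(t)$ of boundedly many terms $e^{k\cdot t}|p(t)|$, where $k\in\mathcal K$ and $p$ is a polynomial of degree less than $r$, such that on $P$*

$$|F(t)|\le C\,\Theta(t),\qquad\Theta(t)\le C\int_{P(t)}|F(t')|\,dt'.\tag{8}$$

*Proof.* The shifts $z_j\to z_j+2\pi iM$ leave $\varphi$ unchanged. They act on the solutions of (2), pulled back to $T$, by commuting matrices. By (F1), these matrices lie in a fixed finite set. Decomposing into joint generalized eigenspaces gives

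$$F(z)=\sum_{\lambda\in\mathcal A}\ \sum_{|\nu|<r}z^\nu e^{\lambda\cdot z}F_{\lambda\nu}(z).$$

Here $\nu$ is a multi-index, and the $F_{\lambda\nu}$ are holomorphic and periodic under the shifts. The finite set $\mathcal A\subset\mathbb C^d$ is the same for all $F$, and its elements are distinct modulo $M^{-1}\mathbb Z^d$. Fourier expansion yields

$$F(z)=\sum_{\kappa\in\mathcal A+M^{-1}\mathbb Z^d}e^{\kappa\cdot z}p_\kappa(z),\qquad\deg p_\kappa<r.$$

Define
$$\Theta_\kappa(t)=e^{\operatorname{Re}\kappa\cdot t}\sum_\nu|\partial^\nu p_\kappa(t)|,\qquad\|\kappa\|=\sum_j|\operatorname{Re}\kappa_j|.$$

Re-expand about $t$:
$$F(t+\zeta)=\sum_{\lambda,\nu}\zeta^\nu e^{\lambda\cdot\zeta}G_{\lambda\nu}(\zeta).$$
The periodic function $G_{\lambda\nu}$ has Fourier coefficient $e^{\kappa\cdot t}\partial^\nu p_\kappa(t)/\nu!$ in the mode $e^{(\kappa-\lambda)\cdot\zeta}$.

For every $\zeta$, the functions
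$$n\mapsto(\zeta+2\pi iMn)^\nu e^{\lambda\cdot(\zeta+2\pi iMn)},\qquad n\in\mathbb Z^d,$$
form a basis of the same space, spanned by the independent functions $n^\nu e^{2\pi iM\lambda\cdot n}$. Hence the $G_{\lambda\nu}(\zeta)$ are linear combinations of the values $F(t+\zeta+2\pi iMn)$ for a fixed finite set of $n$. The coefficients are bounded when $\zeta$ ranges over a compact set.

For a suitable fixed $Z$, it follows that $|G_{\lambda\nu}(\zeta)|\le CF^*(t)$ whenever all $|\operatorname{Re}\zeta_j|\le\eta/2$. Cauchy's estimates then give

$$\Theta_\kappa(t)\le Ce^{-\eta\|\kappa\|/2}F^*(t).\tag{9}$$

In the other direction, $|F|\le\sum_\kappa e^{\eta\|\kappa\|/4}\Theta_\kappa(t)$ on $P(t)$. Lemma 3 and (9) therefore give, for any $K_0$,

$$F^*(t)\le Ce^{\eta K_0/4}\sum_{\|\kappa\|\le K_0}\Theta_\kappa(t)+CF^*(t)\sum_{\|\kappa\|>K_0}e^{-\eta\|\kappa\|/4},$$

with $C$ independent of $K_0$. Fix $K_0$ so that the last term is at most $F^*(t)/2$. Take $\Theta=\sum_{\|\kappa\|\le K_0}\Theta_\kappa$, and let $\mathcal K$ consist of the corresponding $\operatorname{Re}\kappa$. This proves the first inequality in (8). The second follows from (9) and Lemma 3. ∎

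The second inequality in (8) disposes of gauge cancellations. It bounds the envelope by a local average of the complete integrand, so the sizes of the individual diagrams never appear.

### 3.3 Phase space generation and integration

The closure of $P$ has at most $2d$ facets and contains no line. Triangulating the cone over it splits it, in boundedly many operations, into boundedly many sets

$$S=\Big\{v_0+\sum_{j=1}^d\tau_je_j:\ \tau_j\ge0,\ \tau_1+\dots+\tau_m\le1\Big\},$$

with independent $e_j$ and $0\le m\le d$. The vertices of $S$ are $v_0$ and $v_0+e_j$ for $j\le m$. The remaining $e_j$ are unbounded directions.

One channel is assigned to each chart, each $S$ and each $k\in\mathcal K$, as follows.

1. Put $\ell(t)=\ell_E(t)+k\cdot t$. Choose as $v_0$ a vertex where $\ell$ is largest, and set $b_j=-\nabla\ell\cdot e_j$. Then $b_j\ge0$ for $j\le m$.
2. Omit the channel if $b_j\le0$ for some $j>m$.
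3. Draw the $\tau_j$ independently, by inversion, with densities proportional to $e^{-b_j\tau_j/2}$. The range is $[0,1]$ for $j\le m$ and $[0,\infty)$ for $j>m$.
4. If $t=v_0+\sum\tau_je_j$ lies in $S\cap P$, return $x=\varphi(t)$. Otherwise return weight zero.

Let $\pi_i(t)$ be the density of $t$ in channel $i$. Then $g_i(\varphi(t))=\pi_i(t)e^{-t_1-\dots-t_d}$ for $t\in S\cap P$, and $g_i=0$ elsewhere. The triangular map (6) is evaluated and inverted one coordinate at a time, so generation and evaluation take boundedly many operations.

The factor $1/2$ in step 3 leaves room for the polynomials of Lemma 4.

**Lemma 5.** *Let $\deg p<r$ and $I=\int_Se^{\ell}|p|\,dt<\infty$. If the channel was omitted, then $p=0$. Otherwise $e^{\ell}|p|\le CI\pi_i$ on $S$.*

*Proof.* If $b_j\le0$ in an unbounded direction, the integral over $\tau_j$ diverges for almost all values of the other variables, unless $p=0$.

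Otherwise work in the coordinates $\tau$, since the constant Jacobian and the factor $e^{\ell(v_0)}$ cancel from the claim. Put $l_j=\min(1,1/b_j)$ for $j\le m$, and $l_j=1/b_j$ for $j>m$. The box $\prod[0,l_j/d]$ lies in $S$, and $e^{-b\cdot\tau}\ge1/e$ on it. Equivalence of norms on polynomials of degree less than $r$ gives

$$|p(\tau)|\le CI\prod_j\frac{(1+\tau_j/l_j)^r}{l_j}.$$

On $S$, each factor $(1+\tau_j/l_j)^re^{-b_j\tau_j/2}$ is bounded. The normalizing integral for $\tau_j$ in step 3 is at most $2l_j$. Multiplying by $e^{-b\cdot\tau}$ proves the claim. ∎

*Proof of Theorem 1.* On a chart, $|f(\varphi(t))|e^{t_1+\dots+t_d}$ is within a bounded factor of $e^{\ell_E}|F|$. Since $\varphi$ is injective, $\int_Pe^{\ell_E}|F|\le C\sigma$.

The function $e^{\ell_E}$ varies by a bounded factor on $P(t)$. Multiplying the second inequality of (8) by it and integrating over $P$ gives

$$\int_Pe^{\ell_E}\Theta\,dt\le C\sigma.$$

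Lemma 5 therefore applies to each term of $e^{\ell_E}\Theta$ on each $S$, with $I\le C\sigma$. Use the first inequality of (8) and divide by the Jacobian. We obtain

$$|f|\le C\sigma\sum_ig_i=CN\sigma g$$

everywhere on $\varphi(P)$. The chart images contain all generated points and cover the cube up to a null set. Since $N$ is bounded, (4) follows. ∎

*Proof of Theorem 2.* Let $W_i(\xi)$ be the absolute weight produced by channel $i$ from the random numbers $\xi\in[0,1]^d$, set to zero if no point is returned. Then
$$0\le W_i\le C_0\sigma,\qquad\frac1N\sum_i\int W_i\,d\xi=\sigma .$$
By (F2) and the form of the channels, the sets $\{W_i>s\}$ belong to one definable family.

We claim that at most $Cn^{d-1}$ closed cells of the grid of mesh $1/n$ meet both such a set and its complement. In a cell that does, choose a face of least dimension $j\ge1$ that meets both.

- If $j=1$, the face contains an endpoint of one of the intervals that the set cuts out on a grid line.
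- If $j\ge2$, the boundary of the face lies entirely in the set or entirely in its complement. The other of the two, intersected with the grid plane of the face, then has a connected component inside the face.

By (B), each grid line or plane accounts for boundedly many faces. There are $O(n^{d-j})$ grid planes of dimension $j$, and each face belongs to at most $2^d$ cells. This proves the claim.

Let $\sigma_+$ and $\sigma_-$ be the upper and lower Riemann sums of the $W_i$, averaged over the channels. Integrating the claim over $0<s<C_0\sigma$ gives

$$\sigma_-\le\sigma\le\sigma_+,\qquad\sigma_+-\sigma_-\le C\sigma/n.\tag{10}$$

For part 1, fix $n\ge2C$ and let $\hat\sigma$ be the midpoint sum. Then $\sigma/2\le\hat\sigma\le3\sigma/2$, so $2C_0\hat\sigma$ is a rigorous bound on all weights. Accepting an event with probability $|w|/(2C_0\hat\sigma)$ gives exactly the density $|f|/\sigma$. The mean number of trials is at most $3C_0$.

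For part 2, let $s_{ic}$ be the supremum of $W_i$ on cell $c$, and give that subchannel the a-priori weight $s_{ic}/(Nn^d\sigma_+)$. If $c(i,x)$ is the cell from which channel $i$ produces $x$, the new density is

$$\sum_i\frac{s_{i,c(i,x)}\,g_i(x)}{N\sigma_+}\ \ge\ \frac{|w(x)|\,g(x)}{\sigma_+}=\frac{|f(x)|}{\sigma_+}.$$

The efficiency is thus at least $\sigma/\sigma_+\ge1-C/n$, by (10). ∎

## 4 Input

The inputs for a physical process are obtained as follows.

**The variables $x$.** Use sequential two-body decays. Take the invariant masses and polar cosines linear between their limits, and the tangents of the half azimuths rational in $x$. The momenta and the Jacobian are then algebraic in $(\theta,x)$, for massive or massless particles.

**The system (2).** Algebraic functions, the logarithm and the dilogarithm are components of solutions of regular systems. After enlarging $L$, this property is preserved by sums, products, complex conjugation and algebraic substitutions.

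- At tree level, $Y$ contains only the algebraic functions of the parametrization. This covers all final states of (1), with Higgs and QCD diagrams, anomalous couplings, and fixed widths, running widths or complex masses.
- At one loop, one adds logarithms and dilogarithms of algebraic functions [21]. This covers the virtual corrections of [4]. Subtracted real emission is a separate integral of higher dimension.
- At higher orders, the theorems apply to every integrable contribution of the form (3). The coefficients of dimensionally regularized Feynman integrals are relative periods (see [17]), and the Gauss–Manin systems of periods are regular [16,22].

Parameter values for which $L(\theta,\cdot)$ vanishes identically, as may happen for exactly zero masses, are treated as a separate family with its own system.

**The polynomial $Q$.** This is the product of $L\prod x_k(1-x_k)$, the denominators of the integrand, and polynomials vanishing on the boundaries of the cuts and of any other step functions. Algebraic denominators are cleared using the polynomial equations they satisfy. For a given process and given types of cut, the degrees are bounded. The numerical values of the cuts enter only the coefficients of $Q$. All energy, invariant mass and angular cuts of [1] are of this kind.

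**The factor $E$.** This contains the soft factors $(1-x_k)^{\beta-1}$ of the structure functions. They may multiply any fixed polylogarithmic correction. The bounds are uniform in $0<\beta\le1$. If an integrand differs from an admissible one by a factor between $c$ and $1/c$, then (4) holds with $C_0/c^2$.

## 5 Test Case

No program was run. In place of a test run, we show that uniform efficiency cannot be reached by adapting a fixed list of mappings. We allow arbitrary a-priori weights, as in [1,2], and an arbitrary product density on the random numbers of each channel, as in [5]. The obstruction is the familiar one of a peak that does not factorize, discussed in [5].

**Proposition 3.** *Let $d\ge2$, and fix finitely many channel mappings. Suppose that, near some point, $f_0$ is continuous and positive and each mapping either produces no points or has a single $C^1$ inverse $\xi^{(i)}(x)$ with nonzero Jacobian. Then there are a ball $B$ and an affine function $O$ such that, under the cut $x\in B$, $|O(x)|<\epsilon$, the efficiency for $f_0$ is at most $C\epsilon$, for all a-priori weights and product densities.*

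*Proof.* Choose $O$ vanishing at the point, with $dO$ not parallel to any $d\xi^{(i)}_k$ there. Take $B$ small and centred at the point. The accepted slab has volume comparable to $\epsilon$, so $\sigma\le C\epsilon$.

Since $O$ and $\xi^{(i)}_k$ can be completed to a coordinate system on $B$, the part of the slab where $\xi^{(i)}_k\in A$ has volume at most $C\epsilon|A|$. A probability density in one variable exceeds $Z$ on a set of length at most $1/Z$. So for a large $Z$, independent of $\epsilon$, all the one-dimensional densities are at most $Z$ on at least half of the slab.

There $g\le CZ^d$, so the weights are bounded below by a positive constant. The efficiency is therefore at most $C\epsilon$. ∎

If $f_0$ is admissible, these cut integrands are admissible with one value of $H$ for all $\epsilon$. The channels of section 3 keep an efficiency of at least $1/C_0$ as $\epsilon\to0$, with no growth in their number or in the cost of building them.

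The improvement proved here concerns the dependence on physical parameters. We have not estimated $C_0$, $C_1$ or the size of $\mathcal K$. Their existence rests on (B), and they are built into the algorithm. General elimination in eight variables is also very expensive, and the working precision needed for extreme scale ratios has not been analysed. We therefore make no claim that this construction is faster than existing programs at a given parameter point.
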